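# Lifetime of Bell nonlocality under adiabatic and quantum noise in the solid state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long Bell nonlocality can survive in $N$ noninteracting Josephson qubits exposed to independent adiabatic (low-frequency) and quantum (high-frequency) noise. All initial states, all local measurements (POVMs) and all Bell inequalities are allowed. An explicit local hidden variable model shows that nonlocality disappears at a finite time for every $N$, even at zero temperature, where entanglement and steering can last forever. A two-setting Bell inequality gives a matching lower bound when the adiabatic dephasing time $\tau$ is much shorter than the relaxation time $T_1$. At zero temperature the lifetime is then of order $\tau^{N/(2N-1)}T_1^{(N-1)/(2N-1)}$, and the two bounds differ asymptotically by a factor smaller than $7.1$ for every $N$. For two qubits, no Bell test outlasts the best CHSH test by more than this factor, while each additional qubit improves the exponent.

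## 1. Introduction

Correlations that no local hidden variable (LHV) model can reproduce are the basis of device-independent information processing. For a superconducting register, one would like to know for how long they can be stored.

Two kinds of noise set this limit. Slow $1/f$ fluctuations dephase the qubits, algebraically in time at the optimal working point. Fluctuations at the qubit frequency cause exponential relaxation [1,2].

Bellomo, Compagno, D'Arrigo, Falci, Lo Franco and Paladino studied both effects for two qubits prepared in extended Werner-like states [3]. They found that quantum noise ends the violation of the Clauser-Horne-Shimony-Holt (CHSH) inequality at a finite time, even for pure initial states. As they noted, this leaves open whether nonlocal correlations are present afterwards.

Later work gave noise thresholds for particular states and inequalities, for two qubits [4,5] and for many [6–8]. Such thresholds bound the lifetime only from below. Upper bounds follow when the noise destroys entanglement [9] or measurement incompatibility [10]. Neither happens at zero temperature, where a decaying Bell state can remain entangled and steerable at all finite times [11]. It is also known that incompatible qubit measurements violate some Bell inequality when enough parties use them [12], which suggests that the lifetime depends on the size of the register.

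Here we bound the lifetime from both sides, for any number of qubits and with no restriction on the initial state or the Bell test. The bounds have the same scaling, which to our knowledge had not been determined before.

## 2. Model

We take $N\ge2$ copies of the qubit and bath of Ref. [3], at the optimal point and at zero temperature. Let $|0\rangle$ be the ground state. Up to a known rotation about the energy axis, each qubit evolves through the channel [1,3]

$$
\Lambda(|0\rangle\langle0|)=|0\rangle\langle0|,\qquad
\Lambda(|1\rangle\langle1|)=\eta|1\rangle\langle1|+(1-\eta)|0\rangle\langle0|,\qquad
\Lambda(|0\rangle\langle1|)=\sqrt\eta\,c\,|0\rangle\langle1|, \tag{1}
$$

where

$$
\eta=e^{-t/T_1},\qquad c=(1+t^2/\tau^2)^{-1/4},\qquad \tau=\Omega/\Sigma^2 . \tag{2}
$$

Here $\Omega$ is the qubit splitting and $\Sigma^2$ is the variance of the $1/f$ noise. Sections 3 and 4 use only Eq. (1). We measure relaxation by $q=(1-\eta)/\eta$, and for $q>0$ we put

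$$
\bar q=\min\{q,3/4\},\qquad \lambda=\pi/\sqrt{2\bar q}. \tag{3}
$$

Each qubit is measured by a separate party, using any POVM with finitely many outcomes. Refining outcomes, we may assume that all effects $E_a$ have rank one. For each setting define

$$
u(a)=\langle0|E_a|0\rangle,\qquad w(a)=\langle1|E_a|1\rangle,\qquad z(a)=\langle1|E_a|0\rangle .
$$

Write $[F]=\sum_aF(a)$ for the sum over the outcomes of a setting. Then

$$
[u]=[w]=1,\qquad [z]=0,\qquad |z|^2=uw. \tag{4}
$$

The traces of $E_a$ with the three operators in Eq. (1) are $u$, $\eta(w+qu)$ and $\sqrt\eta\,c\,z$.

A *response* of one party is a nonnegative function $f$ of its setting and outcome such that $[f]$ does not depend on the setting. A function of all settings and outcomes is *local* if it is a sum or integral, with nonnegative weights, of products of responses. A normalized local function is precisely an LHV model.

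The *lifetime* $t_N$ is the supremum of the times at which $\Lambda^{\otimes N}(\rho)$ has nonlocal statistics for some initial state $\rho$.

## 3. Bell function and local model

### 3.1. Bell function for $N$ qubits

Let party $i$ choose between two measurements, with results $n_i,b_i\in\{0,1\}$. For a set $J\subseteq\{1,\dots,N\}$ of odd size, with smallest element $j$, put

$$
G_J=n_j\prod_{i\in J\setminus\{j\}}(1-b_i)\prod_{i\notin J}(1-n_i).
$$

Every LHV model satisfies

$$
\mathcal B_N=\Big\langle\prod_{i=1}^N(b_i-n_i)\Big\rangle+\sum_{|J|\ \mathrm{odd}}\langle G_J\rangle\ \ge\ 0 . \tag{5}
$$

To see this, fix all the values $n_i,b_i$. Every $G_J$ is nonnegative. The product is negative only if $b_i\neq n_i$ for all $i$ and the set $J=\{i:n_i=1\}$ has odd size. In that case the product is $-1$ and $G_J=1$.

After expansion, each term of Eq. (5) involves one setting per party, so it can be measured. For $N=2$, Eq. (5) is the Clauser-Horne inequality [13], which is equivalent to CHSH. Other $N$-party extensions were given by Larsson and Semitecolos [14].

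### 3.2. Local model for a single coherence

In the products below, each factor is evaluated at the setting and outcome of the corresponding qubit.

**Lemma.** *Let $q>0$, and let $A,B$ be disjoint sets of qubits with $d=|A|+|B|\ge2$. For $p,p'\ge0$ and complex $\epsilon$, define*

$$
Q=p\prod_A(w+qu)\prod_Bu+p'\prod_Au\prod_B(w+qu)+2\,\mathrm{Re}\Big(\epsilon\prod_Az^*\prod_Bz\Big). \tag{6}
$$

*If $6\lambda^{d-1}|\epsilon|\le\sqrt{pp'}$, then $Q$ is local.*

The idea is to generate the interference term by modulating the responses in the two diagonal terms. We use three known devices: sign-of-cosine responses with correlated phases [15], a fallback distribution of outcomes for POVMs [16], and the Fourier representation of the hyperbolic secant used to compare geometric and arithmetic means [17]. One distinguished qubit is treated differently from the others. This saves one power of $q$ and makes the final exponent sharp.

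*Proof.* We may assume $\epsilon\ne0$, so that $p,p'>0$. By symmetry we may assume that $B$ is nonempty. Replacing $q$ by $\bar q$ in Eq. (6) removes only local terms, so we make this replacement. Fix $j\in B$ and put

$$
B'=B\setminus\{j\},\qquad x=p\,\bar q^{\,|A|},\qquad y=p'\bar q^{\,|B'|},\qquad\text{so that}\quad xy=pp'\bar q^{\,d-1}.
$$

*Step 1: the distinguished qubit.* In this step all functions refer to qubit $j$.

- If $x\le y$, set $\alpha=\max\{\bar q,x/y\}$ and $\mu=\min\{u,w\}$.
- If $x>y$, set $\alpha=1$ and $\mu=0$.

In both cases

$$
\bar q\le\alpha\le1,\qquad \mu\le\min\{u,w\},\qquad x\mu/\alpha\le yw,\qquad \alpha y\le x+\bar qy. \tag{7}
$$

For each setting let $Z=\alpha+[\mu]$, and define

$$
g=\frac{\mu+\alpha u}{Z},\qquad m_0=\frac{u+g}{6},\qquad m_1=\frac{uw}{6(u+g)},\qquad R_0=\frac{u+3g}{6},\qquad R_1=\frac w2+\frac{\alpha u}{3},
$$

with $m_1=0$ when $uw=0$. Since $[g]=1$, we have $[R_0]=2/3$ and $[R_1]=1/2+\alpha/3$. Thus $R_0$ and $R_1$ are responses. We claim that

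$$
m_0m_1=\frac{uw}{36},\qquad m_\nu+[m_\nu]\,g\le R_\nu\quad(\nu=0,1). \tag{8}
$$

The first identity is immediate. For $\nu=0$ the second relation is an equality, because $[m_0]=1/3$.

For $\nu=1$, note that $uw/(u+g)\le Z(u+w)$. When $\mu=\min\{u,w\}$ this follows from $g\ge\mu/Z$, and when $\mu=0$ it follows from $g=u$ and $Z=1$. Hence $[m_1]\le Z/3$. Since also $m_1\le w/6$,

$$
m_1+[m_1]g\le \frac w6+\frac{\mu+\alpha u}{3}\le R_1 .
$$

Finally, $Z\ge\alpha$ gives $R_0\le 2u/3+\mu/(2\alpha)$. Together with Eq. (7) and $\bar q\le3/4$, this yields

$$
R_0\le \frac{u}{\bar q},\qquad R_1\le\frac{w+\bar qu}{\bar q},\qquad xR_0+yR_1\le xu+y(w+\bar qu). \tag{9}
$$

*Step 2: splitting the diagonal terms.* Let $D$ be the sum of the first two terms of Eq. (6). Define

$$
D_0=xR_0\prod_A(w+u)\prod_{B'}u,\qquad D_1=yR_1\prod_Au\prod_{B'}(w+u).
$$

Expand $D-D_0-D_1$ in monomials of the qubits other than $j$, with a factor $w$ on a set $K$ and a factor $u$ elsewhere. The coefficients that occur are the following functions of qubit $j$:

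$$
\begin{aligned}
&x\,\big(\bar q^{-|K|}u-R_0\big) &&\text{for }\emptyset\ne K\subseteq A,\\
&y\,\big(\bar q^{-|K|}(w+\bar qu)-R_1\big) &&\text{for }\emptyset\ne K\subseteq B',\\
&xu+y(w+\bar qu)-xR_0-yR_1 &&\text{for }K=\emptyset .
\end{aligned}
$$

They are nonnegative by Eq. (9), and their sums over outcomes do not depend on the setting. So $D-D_0-D_1$ is local. It remains to treat $D_0+D_1$ together with the interference term.

*Step 3: modulated responses.* Write $D_\nu=\prod_if_i^\nu$, and assign amplitudes $k_i^\nu$ and fallback distributions $g_i$ as follows.

| qubit | $f_i^0$ | $k_i^0$ | $f_i^1$ | $k_i^1$ | $g_i$ |
|---|---|---|---|---|---|
| $i\in A$ | $w+u$ | $w$ | $u$ | $u/2$ | $u$ |
| $i\in B'$ | $u$ | $u/2$ | $w+u$ | $w$ | $u$ |
| $i=j$ | $xR_0$ | $xm_0$ | $yR_1$ | $ym_1$ | $g$ |

In every row $k_i^\nu+[k_i^\nu]g_i\le f_i^\nu$. For the last row this is Eq. (8).

Define the linear map $\Pi_iF=F-[F]g_i$. It satisfies $[\Pi_iF]=0$, and by Eq. (4) it fixes $z$ and $z^*$. If $h_i$ is real with $|h_i|\le1$, then $|\Pi_i(k_i^\nu h_i)|\le f_i^\nu$. Therefore $f_i^\nu+\Pi_i(k_i^\nu h_i)$ is a response.

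The shared variables are a real frequency $\omega$ with density $\frac12\,\mathrm{sech}(\pi\omega/2)$ and, independently, phases $\varphi_i$ that are uniform subject to $\sum_i\varphi_i=\arg\epsilon \pmod{2\pi}$. The density of $\omega$ is even and satisfies

$$
\mathbb E\cos(\omega s)=\mathrm{sech}\,s. \tag{10}
$$

On outcomes with $z=0$ put $h_i=0$. On the other outcomes let $\vartheta_i=-\arg z$ for $i\in A$ and $\vartheta_i=\arg z$ for $i\in B$, and put

$$
s_i=\tfrac12\ln(k_i^0/k_i^1),\qquad \Phi_i=\vartheta_i+\omega s_i+\varphi_i,
$$

$$
h_i=\mathrm{sgn}\cos\Phi_i\quad(i\ne j),\qquad h_j=v\cos\Phi_j,\qquad v=\frac{6\lambda^{d-1}|\epsilon|}{\sqrt{pp'}}\le1 .
$$

Each $h_i$ depends only on the shared variables and on the setting and outcome of party $i$. Hence the function

$$
L=\sum_{\nu=0,1}\mathbb E\prod_i\big(f_i^\nu+\Pi_i(k_i^\nu h_i)\big)
$$

is local.

*Step 4: averaging.* Any $d-1$ of the phases are independent and uniform, and each $h_i$ has zero mean over its own phase. So only two kinds of terms survive in $L$: those with no modulation, and those in which all $d$ parties modulate. With $K_\nu=\prod_ik_i^\nu$,

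$$
L=D_0+D_1+\Big(\bigotimes_i\Pi_i\Big)\Big((K_0+K_1)\,\mathbb E\prod_ih_i\Big). \tag{11}
$$

Suppose that $z\neq0$ for every party. Put $\Theta=\arg\epsilon+\sum_i\vartheta_i$ and $s=\sum_is_i$. Then $\Phi_j=\Theta+\omega s-\sum_{i\ne j}\Phi_i$. For a uniform phase $\Phi$, the mean of $e^{-i\Phi}\,\mathrm{sgn}\cos\Phi$ is $2/\pi$. Averaging over the phases and then using Eq. (10) gives

$$
\mathbb E\prod_ih_i=v\,(2/\pi)^{d-1}\cos\Theta\ \mathrm{sech}\,s .
$$

Since $s=\frac12\ln(K_0/K_1)$, the table and Eq. (8) give

$$
(K_0+K_1)\,\mathrm{sech}\,s=2\sqrt{K_0K_1}=\frac{2\sqrt{pp'}}{6}\Big(\frac{\bar q}{2}\Big)^{(d-1)/2}\prod_i|z_i| .
$$

By the definitions of $v$ and $\lambda$,

$$
(K_0+K_1)\,\mathbb E\prod_ih_i=2|\epsilon|\cos\Theta\prod_i|z_i|=2\,\mathrm{Re}\Big(\epsilon\prod_Az^*\prod_Bz\Big).
$$

The two ends of this identity also agree, both being zero, when some $z_i$ vanishes. The maps $\Pi_i$ leave the right-hand side unchanged. Equation (11) therefore gives $Q=L+(D-D_0-D_1)$, which is local. ∎

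## 4. Initial states

### 4.1. Unbalanced GHZ states

Weakly entangled states tolerate loss well, as Eberhard first observed [18]. With this in mind, take the initial state

$$
\frac{|0\cdots0\rangle-\beta|1\cdots1\rangle}{\sqrt{1+\beta^2}},\qquad \beta=\Big(\frac{\delta}{\sqrt\eta\,c}\Big)^N, \tag{12}
$$

with $\delta>0$ small. Let $n_i$ measure the projector on $|1\rangle$, and let $b_i$ measure the projector on $(\delta|0\rangle+|1\rangle)/\sqrt{1+\delta^2}$.

The traces of $b_i-n_i$ with the three operators in Eq. (1) are $\delta^2$, $(1-2\eta)\delta^2$ and $\sqrt\eta\,c\,\delta$, each divided by $1+\delta^2$. Hence

$$
(1+\beta^2)\Big\langle\prod_i(b_i-n_i)\Big\rangle=\frac{\delta^{2N}\big(1+\beta^2(1-2\eta)^N-2\big)}{(1+\delta^2)^N}=-\delta^{2N}\big(1+O(\delta^2)\big).
$$

The factor $n_j$ in $G_J$ vanishes on $\Lambda(|0\rangle\langle0|)$ and on the coherences. Only the excited branch contributes, and

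$$
(1+\beta^2)\langle G_J\rangle=\beta^2\big(\eta(1-\eta)^{N-1}+O(\delta^2)\big).
$$

There are $2^{N-1}$ odd sets $J$, so

$$
(1+\beta^2)\,\mathcal B_N=\delta^{2N}\left(\frac{(2q)^{N-1}}{c^{2N}}-1+O(\delta^2)\right). \tag{13}
$$

### 4.2. Arbitrary states

Now let $q>0$, and let $\rho$ be any $N$-qubit state, with entries $\rho_{SS'}$ labelled by bit strings. Define

$$
\sigma_1=c,\qquad \sigma_d=6c^d\lambda^{d-1}\quad(d\ge2),
$$

and suppose that $\sum_{d=1}^N\binom Nd\sigma_d\le1$.

To each unordered pair $\{S,S'\}$ at Hamming distance $d\geq1$, assign the entries $\rho_{SS'}$ and $\rho_{S'S}$, together with a fraction $\sigma_d$ of each of the populations $\rho_{SS}$ and $\rho_{S'S'}$. A string has $\binom Nd$ partners at distance $d$, so the unassigned populations are nonnegative. They give a local contribution to the statistics of $\Lambda^{\otimes N}(\rho)$.

Consider one pair. The qubits on which $S$ and $S'$ agree contribute a product of responses. Let $A$ be the set where $(S_i,S_i')=(1,0)$ and $B$ the set where $(S_i,S_i')=(0,1)$. These qubits contribute the function in Eq. (6), with

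$$
p=\sigma_d\,\eta^{|A|}\rho_{SS},\qquad p'=\sigma_d\,\eta^{|B|}\rho_{S'S'},\qquad \epsilon=(\sqrt\eta\,c)^d\rho_{SS'} .
$$

Positivity of $\rho$ gives $|\epsilon|\le(c^d/\sigma_d)\sqrt{pp'}$. For $d\ge2$ this is the hypothesis of the Lemma. For $d=1$ it reads $|\epsilon|\le\sqrt{pp'}$, and then Eq. (4) shows that $Q$ is itself a response. All contributions are therefore local.

## 5. Time behavior of nonlocality

Sections 4.1 and 4.2 prove the two parts of our main result.

**Theorem.** *Let $N\ge2$ qubits evolve independently through the channel (1).*

*(i) If*

$$
2q<c^{2N/(N-1)}, \tag{14}
$$

*then the state (12), for small enough $\delta$, violates inequality (5) after the evolution.*

*(ii) If $q>0$ and*

$$
Nc+6\sum_{d=2}^N\binom Nd\,c^d\lambda^{d-1}\le1, \tag{15}
$$

*then every initial state evolves into a state with an LHV model for all POVMs.*

Part (ii) also holds at any temperature. The thermal channel with the same $\eta$ and $c$ is a mixture of $\Lambda$ and the channel obtained from it by interchanging $|0\rangle$ and $|1\rangle$. Part (ii) applies to every product of these two channels, because the state and the measurements are arbitrary. A violation given by part (i) persists at sufficiently low temperature, by continuity.

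### 5.1. Adiabatic noise

With adiabatic noise alone, $q=0$ and condition (14) holds at all finite times. The lifetime is infinite, in agreement with the result of Ref. [3] for pure states.

### 5.2. Interplay of adiabatic and quantum noise

The left side of condition (15) decreases with time, so the condition, once met, holds at all later times. That side is at most $6(e^{Nc\lambda}-1)/\lambda$. For $q\ge3/4$ and $c\le1/(8N)$ this bound is below $0.9$. Since $c\le\sqrt{\tau/t}$, we obtain

$$
t_N\le\max\{T_1\ln(7/4),\ 64N^2\tau\}. \tag{16}
$$

Thus Bell nonlocality ends at a finite time for every $N$, uniformly over initial states.

The two parts of the theorem match when dephasing is strong. Put $R=q/c^{2N/(N-1)}$, and let $c\to0$ with $N$ and $R$ fixed. The term with $d=N$ in condition (15) equals $6\,(\pi^2/2R)^{(N-1)/2}$. A term with $d<N$ is of order $c^{(N-d)/(N-1)}$ and vanishes in the limit. So, for small $c$,

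$$
\text{some state is nonlocal if } R<\tfrac12,\qquad\text{all states are local if } R>\tfrac{\pi^2}{2}\,36^{1/(N-1)}. \tag{17}
$$

Now insert Eq. (2), and define

$$
t_N^*=\tau^{N/(2N-1)}\,T_1^{(N-1)/(2N-1)} .
$$

At $t=\kappa t_N^*$ with $\kappa$ fixed and $T_1/\tau\to\infty$, we have $\tau\ll t\ll T_1$. Then $q\sim t/T_1$, $c^2\sim\tau/t$ and $R\to\kappa^{(2N-1)/(N-1)}$. This gives the following result.

**Corollary.** *For fixed $N\geq 2$ and $T_1/\tau\to\infty$,*

$$
2^{-\frac{N-1}{2N-1}}-o(1)\ \le\ \frac{t_N}{t_N^*}\ \le\ \Big(36\,(\pi^2/2)^{N-1}\Big)^{\frac1{2N-1}}+o(1). \tag{18}
$$

The ratio of the two constants is $\pi(36/\pi)^{1/(2N-1)}$. It is below $7.1$ for $N=2$ and decreases to $\pi$ as $N$ grows.

For two qubits the lifetime is of order $\tau^{2/3}T_1^{1/3}$, and the lower bound comes from CHSH. No choice of initial state, POVMs or Bell inequality improves on this scaling. Three qubits reach $\tau^{3/5}T_1^{2/5}$. The exponent of $T_1$ increases strictly with $N$ and tends to $1/2$.

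For other dephasing laws the theorem also fixes the leading constant. Suppose that $c=\exp[-(t/T_\varphi)^\gamma]$ with $\gamma>0$, which includes Markovian ($\gamma=1$) and Gaussian ($\gamma=2$) dephasing. As $T_1/T_\varphi\to\infty$,

$$
t_N=\big(1+o(1)\big)\,T_\varphi\left(\frac{N-1}{2N}\,\ln\frac{T_1}{T_\varphi}\right)^{1/\gamma}. \tag{19}
$$

Indeed, at $\kappa$ times this value, $R$ equals $(T_1/T_\varphi)^{\kappa^\gamma-1}$ up to logarithmic factors. It tends to $0$ for $\kappa<1$, so condition (14) holds. It tends to infinity for $\kappa>1$, and since $c\to0$, condition (15) holds.

The noise figures of Ref. [3] correspond to $\Omega\tau=2500$ and $T_1=40\tau$. Direct substitution in conditions (14) and (15) gives

$$
2.5\,\tau\le t_2\le26\,\tau,\qquad t_3\ge3.1\,\tau .
$$

For comparison, the Horodecki criterion [19] places the end of the CHSH violation of $(|00\rangle+|11\rangle)/\sqrt2$ at about $2.0\,\tau$.

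### 5.3. Nonlocality versus concurrence

The Bell state $(|01\rangle+|10\rangle)/\sqrt2$ evolves into an X state with no population in $|11\rangle$. Its concurrence is $C=\eta c^2$, which is positive at all finite times. An entangled two-qubit state with a product vector in its kernel is steerable in both directions [11], so this state is always steerable. Nevertheless it is Bell local as soon as condition (15) holds. The model of Section 3.2 therefore cannot be replaced by a separable decomposition or a local hidden state model.

For this state and the parameters above, Ref. [3] found no CHSH violation once $C\le0.43$, without deciding whether nonlocality remains. Condition (15) excludes every Bell violation for $t\ge26\tau$, that is, once $C$ has fallen to about $0.02$.

## 6. Conclusions

Adiabatic and quantum noise together remove all Bell nonlocality from any $N$-qubit state in a finite time. This strengthens the finite-time loss of CHSH violation found in Ref. [3] to all Bell inequalities, all POVMs, all initial states and all register sizes. At zero temperature and under strong dephasing, the critical relaxation is of order $c^{2N/(N-1)}$. The resulting lifetime is known up to a factor bounded independently of $N$ for adiabatic noise, and asymptotically exactly for exponential or Gaussian dephasing.

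Several questions remain. The constants in Eq. (18) do not coincide, and for the parameters of Ref. [3] the bounds are too far apart to show that $t_3>t_2$. The violation in Eq. (13) is small, and we have not optimized the number of runs needed to observe it. The asymptotic statements hold at fixed $N$, so they do not determine how $t_N$ grows with $N$ at fixed noise. Finally, our model concerns a single copy of the state and does not exclude nonlocality revealed by filtering or by joint measurements on several copies.

## References

1. G. Falci, A. D'Arrigo, A. Mastellone and E. Paladino, Phys. Rev. Lett. **94**, 167002 (2005).
2. G. Ithier et al., Phys. Rev. B **72**, 134519 (2005).
3. B. Bellomo, G. Compagno, A. D'Arrigo, G. Falci, R. Lo Franco and E. Paladino, *Decay of nonlocality due to adiabatic and quantum noise in the solid state*, arXiv:1006.2270.
4. T. Pramanik, Y.-W. Cho, S.-W. Han, S.-Y. Lee, S. Moon and Y.-S. Kim, arXiv:1910.06483.
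5. S. Daryanoosh, arXiv:2610.01163.
6. W. Laskowski, T. Paterek, Č. Brukner and M. Żukowski, arXiv:0906.0860.
7. R. Chaves, D. Cavalcanti, L. Aolita and A. Acín, arXiv:1204.2562.
8. R. Chaves, A. Acín, L. Aolita and D. Cavalcanti, arXiv:1311.4678.
9. S. N. Filippov, V. V. Frizen and D. V. Kolobova, arXiv:1708.08208.
10. E. Chitambar and Y. Zhang, arXiv:2610.06642.
11. Y.-X. Zhang and J.-L. Chen, arXiv:2605.21245.
12. M. Plávala, O. Gühne and M. T. Quintino, arXiv:2403.10564.
13. J. F. Clauser and M. A. Horne, Phys. Rev. D **10**, 526 (1974).
14. J.-Å. Larsson and J. Semitecolos, arXiv:quant-ph/0006022.
15. M. Żukowski, Phys. Lett. A **177**, 290 (1993).
16. J. Barrett, Phys. Rev. A **65**, 042302 (2002).
17. R. Bhatia and K. R. Parthasarathy, Bull. London Math. Soc. **32**, 214 (2000).
18. P. H. Eberhard, Phys. Rev. A **47**, R747 (1993).
19. R. Horodecki, P. Horodecki and M. Horodecki, Phys. Lett. A **200**, 340 (1995).
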